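\documentclass[a4paper]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Relative complete reducibility and commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K \le G$ be reductive algebraic groups, and let $H$ be a subgroup of $G$ normalising $K^{\circ}$. A theorem of Gruchot, Litterick and R\"ohrle says that relative $G$-complete reducibility of $H$ with respect to $K$ is equivalent to complete reducibility of the image of $H$ in $N_G(K^{\circ})/C_G(K^{\circ})$. We prove this directly from the definitions, by considering the commutator of a group element with a cocharacter. The same argument gives the version over an arbitrary field. We also give a short, independent proof of the corresponding statement about closed orbits.
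\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a reductive algebraic group, not necessarily connected, over an algebraically closed field $k$. Serre's $G$-completely reducible subgroups \cite{Serre} play the role for $G$ that semisimple representations play for the general linear group. In \cite{BMRT}, Bate, Martin, R\"ohrle and Tange define complete reducibility relative to a reductive subgroup $K$ of $G$, by admitting only those R-parabolic and R-Levi subgroups which come from cocharacters of $K$. We recall the definition in Section~\ref{sec:notation}.

For subgroups normalising $K^{\circ}$, Gruchot, Litterick and R\"ohrle reduce the relative notion to the absolute one. The purpose of this note is to give a simpler proof of their theorem.

\begin{maintheorem}[{\cite[Theorem 1]{GLR}}] \label{thm:main}
Let $K$ be a reductive subgroup of a reductive group $G$. Put $N = N_G(K^{\circ})$ and $C = C_G(K^{\circ})$, and denote by $\pi$ the canonical map $N \to N/C$. For a closed subgroup $H$ of $N$, the following are equivalent.
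\begin{enumerate}
\item $H$ is relatively $G$-completely reducible with respect to $K$.
\item $\pi(H)$ is $\pi(N)$-completely reducible.
\end{enumerate}
\end{maintheorem}

There is no hypothesis of connectedness or on the characteristic, and $N$ and $C$ may fail to be reductive.

The proof in \cite{GLR} has three stages. A theorem of Brion on extensions with finite quotient \cite[Theorem 1.1]{Brion} is used to construct a reductive subgroup $M$ with $N = MC$ and $M \cap C$ finite. Then $H$ is replaced by $HC \cap M$, and $G$ by $MZ(K^{\circ})^{\circ}$. This change of ambient group is justified by \cite[Corollary 3.6]{BMRT}, which is derived there from geometric invariant theory. What remains is the case $K^{\circ} = G^{\circ}$ of the theorem, and this is quoted from \cite[Lemma 2.12, \S 6.2]{BMR}. A variant, modelled on \cite[Theorem 3.4]{BMR2}, is indicated in \cite[Remark 3.3]{GLR}. The later interpretation in terms of buildings \cite[Theorem 1.3(ii)]{GLR2} is deduced from Theorem~\ref{thm:main}.

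Our proof makes none of these reductions and quotes no result on complete reducibility. For a cocharacter $\lambda$ of $K$ and $g \in N$, we consider the curve
\[ a \mapsto \lambda(a)\,g\,\lambda(a)^{-1}g^{-1}. \]
It has a limit at $0$ exactly when $g \in P_{\lambda}$, and is trivial exactly when $g \in L_{\lambda}$. The point is that it lies in $K^{\circ}$, whichever component of $N$ contains $g$ and whatever the structure of $C$. So we only need to understand $\pi$ on $K^{\circ}$, and there two facts suffice: limits lift through an isogeny, and a morphism from the affine line to a torus is constant. The overall plan of lifting a cocharacter in one direction, and a conjugating element in the other, is that of \cite[Lemma 2.12]{BMR}.

Theorem~\ref{thm:main} has a geometric counterpart, in which groups act on tuples by simultaneous conjugation. In \cite{GLR} it is deduced from Theorem~\ref{thm:main} by means of the orbit criterion \cite[Theorem 1.1]{BMRT}. We give a proof which uses neither.

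\begin{maintheorem}[{\cite[Theorem 3]{GLR}}] \label{thm:geometric}
With $G$, $K$, $N$, $C$ and $\pi$ as above, let $\mathbf{h} \in N^n$ for some $n \ge 1$, and apply $\pi$ to tuples entrywise. The orbit $K \cdot \mathbf{h} \subseteq G^n$ is closed precisely when the orbit $\pi(N) \cdot \pi(\mathbf{h}) \subseteq \pi(N)^n$ is closed.
\end{maintheorem}

Section~\ref{sec:notation} collects the standard material we need, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The last two sections are complements: Section~\ref{sec:orbits} contains the proof of Theorem~\ref{thm:geometric}, and in Section~\ref{sec:field} we check that the proof of Theorem~\ref{thm:main} works over any field.

\section{Notation and preliminaries} \label{sec:notation}

Except in Section~\ref{sec:field}, the field $k$ is algebraically closed. Groups are affine algebraic groups over $k$, subgroups are closed, and reductive groups may be disconnected. We write $R_u(G)$ for the unipotent radical of $G$ and $Y(G)$ for its set of cocharacters, and a dot denotes conjugation. A morphism from $k^{\ast}$ to an affine variety \emph{has a limit} if it extends to a morphism on $k$. If it takes values in a closed subvariety, then so does the extension.

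\subsection{Cocharacters and commutators}
Let $G$ be reductive. For $\lambda \in Y(G)$ and $g \in G$, define
\[ [\lambda,g] \colon k^{\ast} \to G, \qquad a \mapsto \lambda(a)\,g\,\lambda(a)^{-1}g^{-1}. \]
The R-parabolic and R-Levi subgroups attached to $\lambda$ are
\[ P_{\lambda} = \{ g \in G : [\lambda,g] \text{ has a limit} \}, \qquad L_{\lambda} = \{ g \in G : [\lambda,g] = 1 \}. \]
These are the usual definitions, since the constant factor $g^{-1}$ does not affect the existence of a limit. Recall that $P_{\lambda} = R_u(P_{\lambda}) \rtimes L_{\lambda}$; see \cite[\S 6]{BMR} or \cite[\S 2.2]{BMRT}. Replacing $\lambda$ by a positive multiple changes neither group, and $P_{x \cdot \lambda} = P_{\lambda}$ for $x \in P_{\lambda}$. A homomorphism $f$ satisfies $f \circ [\lambda,g] = [f \circ \lambda, f(g)]$, so it maps $P_{\lambda}$ into $P_{f \circ \lambda}$ and $L_{\lambda}$ into $L_{f \circ \lambda}$.

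\begin{definition}[{\cite[Definition 3.1]{BMRT}}] \label{def:cr}
Let $H, K \le G$ with $K$ reductive. Then $H$ is \emph{relatively $G$-completely reducible with respect to $K$} provided that each $\lambda \in Y(K)$ with $H \le P_{\lambda}$ admits some $\mu \in Y(K)$ with $P_{\mu} = P_{\lambda}$ and $H \le L_{\mu}$. When $K = G$, one says that $H$ is \emph{$G$-completely reducible}.
\end{definition}

One can always take $\mu$ to be a conjugate of $\lambda$. This is known \cite[Lemma 3.3]{BMRT}, but commutators give a quick proof.

\begin{lemma} \label{lem:conj}
Suppose that $H$ is relatively $G$-completely reducible with respect to $K$, and that $H \le P_{\lambda}$ with $\lambda \in Y(K)$. Then $H \le L_{x \cdot \lambda}$ for some $x \in P_{\lambda} \cap K^{\circ}$.
\end{lemma}

\begin{proof}
Put $P = P_{\lambda}$ and take $\mu$ as in Definition~\ref{def:cr}. By conjugacy of maximal tori in $(P \cap K)^{\circ}$, this group contains an element $x$ such that $\lambda' = x \cdot \lambda$ commutes with $\mu$. Thus $\lambda'$ takes values in $L_{\mu}$, and so does $[\lambda',h]$ for each $h \in H$. On the other hand $P = R_u(P)L_{\lambda'}$, so the image of $\lambda'$ is central in $P$ modulo $R_u(P)$, and $[\lambda',h]$ takes values in $R_u(P)$. Since $L_{\mu} \cap R_u(P) = 1$, we obtain $[\lambda',h] = 1$.
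\end{proof}

\subsection{The derived group}
In the setting of Theorem~\ref{thm:main}, put $D = [K^{\circ},K^{\circ}]$ and $Z = Z(K^{\circ})^{\circ}$. Then $D$ is semisimple, $Z$ is a torus, both are normal in $N$, and $K^{\circ} = DZ$. The group $N^{\circ}$ centralises $Z$, by rigidity of tori \cite[16.3]{Humphreys}. It acts on $D$ by inner automorphisms, because these have finite index among all automorphisms of $D$ \cite[27.4]{Humphreys}. Hence $N^{\circ} \le DC$. As $D \cap C$ is finite, $\pi$ restricts to an isogeny
\[ D \longrightarrow \pi(N)^{\circ}. \]
In particular $\pi(N)$ is reductive, as the statement of Theorem~\ref{thm:main} requires. We use two properties common to all isogenies of connected groups.

\begin{enumerate}
\item[(I1)] \emph{Each $\nu \in Y(\pi(N))$ has a positive multiple of the form $\pi \circ \lambda$ with $\lambda \in Y(D)$.} Indeed, $\nu$ takes values in $\pi(T)$ for some maximal torus $T$ of $D$, and $Y(T) \to Y(\pi(T))$ is an injection between lattices of equal rank.
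\item[(I2)] \emph{A morphism $\phi \colon k^{\ast} \to D$ has a limit if $\pi \circ \phi$ has one.} Indeed, an isogeny is a finite morphism, so $k[D]$ is integral over $k[\pi(D)]$. Hence the subring $\phi^{\ast}k[D]$ of $k[t,t^{-1}]$ is integral over $k[t]$, and therefore contained in $k[t]$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

We keep the notation above. R-parabolic and R-Levi subgroups are taken in $G$ for cocharacters of $K$, and in $\pi(N)$ for cocharacters of $\pi(N)$. Membership of these subgroups is preserved by $\pi$, and the following lemma gives the partial converse that we need.

\begin{lemma} \label{lem:lift}
Let $\lambda \in Y(K)$ and $g \in N$.
\begin{enumerate}
\item Suppose that $\lambda \in Y(D)$ or $g \in D$. If $\pi(g) \in P_{\pi \circ \lambda}$, then $g \in P_{\lambda}$.
\item Suppose that $g \in P_{\lambda}$. If $\pi(g) \in L_{\pi \circ \lambda}$, then $g \in L_{\lambda}$.
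\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi = [\lambda,g]$, so that $\pi \circ \phi = [\pi \circ \lambda, \pi(g)]$.

(i) As $D$ is normal in $N$, either hypothesis implies that $\phi$ takes values in $D$. Now apply (I2).

(ii) As $K^{\circ}$ is normal in $N$ and $\pi \circ \phi = 1$, the values of $\phi$ lie in $K^{\circ} \cap C = Z(K^{\circ})$. Since $\phi(1) = 1$, they lie in the torus $Z$. Because $g \in P_{\lambda}$, the map $\phi$ extends to a morphism $k \to Z$. This is constant, since the units of $k[t]$ are the non-zero constants. Hence $\phi = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i), and let $\nu \in Y(\pi(N))$ with $\pi(H) \le P_{\nu}$. By (I1) we may suppose that $\nu = \pi \circ \lambda$ with $\lambda \in Y(D)$. Then $H \le P_{\lambda}$ by Lemma~\ref{lem:lift}(i), so Lemma~\ref{lem:conj} gives $x \in P_{\lambda} \cap K^{\circ}$ with $H \le L_{x \cdot \lambda}$. Applying $\pi$, we find that $\pi(x) \in P_{\nu}$ and $\pi(H) \le L_{\pi(x) \cdot \nu}$. As $P_{\pi(x) \cdot \nu} = P_{\nu}$, this proves (ii).

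Assume (ii), and let $\lambda \in Y(K)$ with $H \le P_{\lambda}$. Then $\pi(H) \le P_{\pi \circ \lambda}$, so Lemma~\ref{lem:conj}, applied in $\pi(N)$, gives $y \in P_{\pi \circ \lambda} \cap \pi(N)^{\circ}$ with $\pi(H) \le L_{y \cdot (\pi \circ \lambda)}$. Choose $x \in D$ with $\pi(x) = y$, and put $\mu = x \cdot \lambda \in Y(K)$. By Lemma~\ref{lem:lift}(i) we have $x \in P_{\lambda}$, so $P_{\mu} = P_{\lambda}$ contains $H$. Since $\pi(H) \le L_{\pi \circ \mu}$, Lemma~\ref{lem:lift}(ii) shows that $H \le L_{\mu}$. This proves (i).
\end{proof}

\begin{remark}
Neither part of Lemma~\ref{lem:lift} holds without its first hypothesis; cf.\ \cite[Remark 3.6]{GLR}. Let $T$ be a maximal torus of $G = \mathrm{SL}_2(k)$, let $K = T$, and take $\lambda \in Y(T)$ non-trivial. Then $\pi \circ \lambda$ is trivial, so $L_{\pi \circ \lambda} = \pi(N)$, whereas $P_{\lambda} \cap N = T \ne N$. This is why the first half of the proof lifts $\nu$ to $D$ rather than merely to $K$.
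\end{remark}

\section{Closed orbits} \label{sec:orbits}

Every action of an algebraic group $A$ on a non-empty variety $X$ has a closed orbit, for instance any orbit of minimal dimension. Consequently:
\begin{equation} \label{eq:closed}
\parbox{0.85\textwidth}{if some group of automorphisms of $X$ permutes the $A$-orbits transitively, then all $A$-orbits are closed in $X$.}
\end{equation}
In particular, an $A$-orbit is closed if and only if one, and hence each, of the finitely many $A^{\circ}$-orbits within it is closed.

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
By the last observation, it is enough to show that $K^{\circ} \cdot \mathbf{h}$ is closed if and only if the set
\[ \mathcal{O} = \pi(N)^{\circ} \cdot \pi(\mathbf{h}) = \pi(K^{\circ} \cdot \mathbf{h}) = \pi(D \cdot \mathbf{h}) \]
is closed.

Suppose that $K^{\circ} \cdot \mathbf{h}$ is closed. The $D$-orbits within it are permuted transitively by $K^{\circ}$, so $D \cdot \mathbf{h}$ is closed by \eqref{eq:closed}. Since $D$ is normal in $N$, this orbit lies in the coset $D^n\mathbf{h}$ of $D^n$ in $N^n$. Up to translations, the map from $D^n\mathbf{h}$ onto the closed subset $\pi(D)^n\pi(\mathbf{h})$ of $\pi(N)^n$ is the isogeny $D^n \to \pi(D)^n$. It is therefore finite, hence closed, and so $\mathcal{O}$ is closed.

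Suppose that $\mathcal{O}$ is closed. Then $X = \pi^{-1}(\mathcal{O}) = (K^{\circ} \cdot \mathbf{h})C^n$ is closed in $N^n$, and thus in $G^n$. Right multiplication by $C^n$ commutes with conjugation by $K^{\circ}$, and permutes the $K^{\circ}$-orbits in $X$ transitively. So $K^{\circ} \cdot \mathbf{h}$ is closed by \eqref{eq:closed}.
\end{proof}

\begin{remark}
The last paragraph of this proof is the argument of \cite[Remark 4.13]{GLR}. The other implication is singled out there as the harder one, and it is here that we use the coset $D^n\mathbf{h}$.
\end{remark}

\section{Arbitrary ground fields} \label{sec:field}

Now let $k$ be any field, and identify groups with their points over $\overline{k}$. For reductive $k$-groups $K \le G$, relative $G$-complete reducibility \emph{over $k$} is defined in \cite[Definition 4.1]{BMRT}. By \cite[Lemma 4.8]{BMRT}, it amounts to Definition~\ref{def:cr} with both $\lambda$ and $\mu$ taken from the set $Y_k(K)$ of $k$-defined cocharacters. We need the following facts about connected reductive $k$-groups.
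\begin{enumerate}
\item[(a)] Two Levi $k$-subgroups of a parabolic $k$-subgroup $P$ are conjugate under $R_u(P)(k)$ \cite[20.5]{Borel}.
\item[(b)] A central $k$-isogeny maps each connected unipotent subgroup isomorphically onto its image, and each maximal $k$-split torus of its target is the image of a maximal $k$-split torus of its source \cite[22.4, 22.6]{Borel}.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 7.5]{GLR}}]
In the notation of Theorem~\ref{thm:main}, suppose that $G$, $K$, $N$ and $C$ are defined over $k$. A subgroup $H$ of $N$ is relatively $G$-completely reducible over $k$ with respect to $K$ precisely when $\pi(H)$ is $\pi(N)$-completely reducible over $k$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:lift} concerns $\overline{k}$-points, so it still applies. It remains to see that the three choices made in the proof of Theorem~\ref{thm:main} can be made over $k$.

First, in Lemma~\ref{lem:conj} let $\lambda, \mu \in Y_k(K)$, and put $U = R_u(P_{\lambda} \cap K^{\circ})$. By (a), some $x \in U(k)$ conjugates $L_{\lambda} \cap K^{\circ}$ to $L_{\mu} \cap K^{\circ}$. Then $x \cdot \lambda$ takes values in $L_{\mu}$, and the proof of the lemma goes through with this $x$. The same holds in $\pi(N)$.

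Second, the scheme-theoretic kernel of the $k$-isogeny $D \to \pi(N)^{\circ}$ is contained in $C$, so this isogeny is central. By (b) we can take $T$ to be $k$-split in (I1). Thus every $\nu \in Y_k(\pi(N))$ has a positive multiple which lifts to $Y_k(D)$.

Third, let $\lambda \in Y_k(K)$. By the first step, the element $y$ to be lifted can be taken in $U'(k)$, where $U' = R_u(P_{\pi \circ \lambda} \cap \pi(N)^{\circ})$. Lemma~\ref{lem:lift}(i) shows that $\pi$ maps $P_{\lambda} \cap K^{\circ}$ onto $P_{\pi \circ \lambda} \cap \pi(N)^{\circ}$, so $\pi(U) = U'$. As $U \le D$, the map $U \to U'$ is a $k$-isomorphism by (b). Hence $y$ lifts to $D(k)$.
\end{proof}

\end{document}
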